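\documentclass[aps,twocolumn,prl]{revtex4}
\usepackage{amsmath,amssymb,bm}
\newcommand{\K}{{\cal K}}
\newcommand{\HH}{{\cal H}}
\newcommand{\Tr}{{\rm Tr}}
\newcommand{\diag}{{\rm diag}}
\newcommand{\head}[1]{\medskip\noindent{\it\textbf{#1}}}

\begin{document}

\title{Weakly Interacting Pions Stabilized by Gauge Invariance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The $G$-parity that stabilizes the isotriplet pion of a confining hidden
sector is accidental, and is violated at dimension five. We show that it
can be an unbroken element of a connected gauge group, so that no operator
of any dimension makes the pion decay. For $N$ hidden colors and quarks of
weak isospin $j$, this is possible without new electroweak fermions if and
only if $N(2j+1)$ is even. Otherwise one heavy Majorana multiplet suffices.
We give renormalizable, anomaly-free models for all $N\ge3$ and $j\ge1/2$
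and determine their vacua. The result extends to every complex irreducible
representation of a semisimple hidden group, and to quarks carrying
ordinary color.
\end{abstract}
\maketitle

\head{Introduction.}
A dark matter particle must outlive the present age of the universe,
whatever physics lies at short distances. Bai and Hill found an economical
candidate~\cite{BH}. Hidden quarks that confine at a scale $\Lambda_h$ and
couple vectorially to $SU(2)_W$ possess a $G$-parity, under which the
lightest hidden state, an isotriplet pion, is odd. The parity holds only at
the renormalizable level. Dimension-five operators make the pion decay too
quickly even when suppressed by the Planck mass~\cite{BH,ARSV}. A global
Peccei-Quinn symmetry postpones the decay to dimension six~\cite{BH}. Here
we remove the decay altogether, without imposing any global or discrete
symmetry.

By a \emph{completion} of the model we mean a renormalizable, anomaly-free
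theory whose gauge group is that of the standard model (SM) times a compact
connected group $\K$. The SM fields are neutral under $\K$. SM-neutral
scalars break $\K$, at a scale $v\gg\Lambda_h$, to a subgroup $\HH$ whose
identity component $\HH_0$ is hidden color. The light hidden fermions are
those of Ref.~\cite{BH}. The completion \emph{protects} the pion if some
element of $\HH$ preserves the quark condensate and acts nontrivially on
the pion.

Let the quarks have weak isospin $j\ge1/2$ and lie in a complex irreducible
representation of $\HH_0$ of dimension $N$. We will establish three
results.
(i)~A protecting element must act on the pions as $G$. If no other new
fermions carry $SU(2)_W$ charge, it can exist only for even $N(2j+1)$.
(ii)~For even $N(2j+1)$ there is a protecting completion with no additional
fermions at all. For odd $N(2j+1)$ there is one with a single additional
Majorana multiplet of isospin $j$. In both cases $\HH$ is unchanged by
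small variations of the couplings.
(iii)~In these theories the neutral isotriplet pion is absolutely stable,
for any hidden vacuum angle. As in Ref.~\cite{BH}, we assume that the
hidden force confines and breaks chiral symmetry as in QCD, and that the
quarks are light compared with $\Lambda_h$.

Later work on this model has treated $G$ as accidental, either neglecting
its violation~\cite{Abe} or using it to remove the
pion~\cite{ARSV,Asadi}; see Ref.~\cite{review} for a recent review.
Protection by a discrete gauge symmetry is an old idea~\cite{KW}, as is
the survival of charge conjugation inside a broken gauge
group~\cite{Alice,KLS}. Extensions of $SU(N)$ by gauged charge conjugation
were studied in Ref.~\cite{principal}, and anomalies of such conjugations
in Ref.~\cite{HLMM}. Accidental parities of hidden gauge-Higgs theories
have been used for dark matter in Refs.~\cite{Buttazzo,Masi}. To our
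knowledge the criterion (i), the completions (ii), and the resulting exact
stability of these pions are new.

\head{Fermion description.}
We identify $\HH_0$, a compact connected semisimple group, with its
matrices in the quark representation. The main example is the fundamental
of $SU(N)$, $N\ge3$. In an orthonormal basis where the Chevalley generators
are real, this set of matrices is closed under complex conjugation.

Let $J^a$ be the isospin matrices for $n_f=2j+1$ flavors. The real
orthogonal matrix $S=e^{i\pi J^2}$ obeys
\begin{equation}\label{S}
 S^TJ^aS=-J^{aT},\qquad S^T=\eta S,\qquad \eta=(-1)^{2j}.
\end{equation}
We write the Dirac quark $\psi$ in terms of left-handed Weyl fields
$q=\psi_L$ and $q'=S(\psi_R)^c$. Both have isospin $j$. Hence
$\Psi=(q,q')$ takes values in $E\otimes[j]$, where
$E=\bm N\oplus\overline{\bm N}$, and $u\in\HH_0$ acts on $E$ as
$\diag(u,u^*)$. The hidden lagrangian consists of kinetic terms, a theta
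term and a mass term $-m{\cal O}+{\rm h.c.}$, with
\begin{equation}\label{O}
 {\cal O}=\bar\psi_R\psi_L=q'^TSq=\tfrac12\Psi^T(\Omega\otimes S)\Psi .
\end{equation}
In $N\times N$ blocks, $\Omega$ and the parity $\psi\to S\psi^c$ of
Ref.~\cite{BH} are
\begin{equation}\label{G}
 \Omega=\begin{pmatrix}0&\eta\\1&0\end{pmatrix},\qquad
 G=\begin{pmatrix}0&1\\ \eta&0\end{pmatrix}.
\end{equation}
Thus $G$ is an ordinary unitary matrix on $E$. It conjugates
$\diag(u,u^*)$ into $\diag(u^*,u)$, and satisfies
\begin{equation}\label{det}
 G^T\Omega G=\Omega,\quad G^2=\eta,\quad
 \det G=(-\eta)^N=(-1)^{Nn_f}.
\end{equation}

The leading $G$-odd operators include
\begin{align}
 {\cal O}_5&=(H^\dagger\tau^aH)\,q'^TSJ^aq ,\nonumber\\
 {\cal O}_6&=(L^\dagger\bar\sigma_\mu\tau^aL)
 (q^\dagger\bar\sigma^\mu J^aq-q'^\dagger\bar\sigma^\mu J^aq'),
\end{align}
where $H$ and $L$ are the Higgs and lepton doublets. The second is
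invariant under all phase rotations of $q$ and $q'$. No Peccei-Quinn
symmetry, gauged or not, can forbid it.

\head{Anomaly constraint.}
Consider any completion, and let $h\in\HH$ preserve
$\langle{\cal O}\rangle\neq0$. Since $h$ commutes with $SU(2)_W$, it acts
on the quarks through a unitary matrix on $E$. Since it normalizes $\HH_0$,
it permutes the two inequivalent summands of $E$. So either $h$ or
$hG^{-1}$ has the form $\diag(u,u')$.

This block-diagonal matrix maps ${\cal O}$ to $q'^T(u'^Tu)Sq$, which must
again be a color singlet. By Schur's lemma $u'^Tu$ is a phase, and
invariance of the condensate sets it to one. Therefore
\begin{equation}\label{h}
 h=\diag(u,u^*)\quad{\rm or}\quad h=\diag(u,u^*)\,G .
\end{equation}
The factor $\diag(u,u^*)$ has unit determinant and leaves every
color-singlet quark-antiquark bilinear fixed. A protecting element is thus
of the second type. It acts on pions as $G$ and has determinant
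$(-1)^{Nn_f}$.

Now suppose that $\Psi$ contains all new fermions charged under $SU(2)_W$.
Then the whole of $\K$ acts on $E$. For a generator $T$ of $\K$, the
$\K\,SU(2)_W^2$ anomaly is proportional to $\Tr_ET\;\Tr(J^aJ^a)$, so
$\Tr_ET=0$. As $\K$ is connected, each of its elements has unit determinant
on $E$. Hence $Nn_f$ is even, which proves (i). The argument is of the kind
used for discrete gauge anomalies~\cite{IR}. In particular, the
much-studied model with $N=3$, $j=1$~\cite{ARSV,Abe} has no protecting
completion with its original electroweak fermion content.

\head{Higgs description.}
Let us turn to (ii), first for $\HH_0=SU(N)$. The unitary matrices that
preserve $\Omega$ form $Sp(2N)$ for $\eta=-1$ and $O(2N)$ for $\eta=+1$.
We choose the rank-$N$ group
\begin{equation}\label{cases}
 \K_0=\begin{cases}
 Sp(2N)&\text{(a) $j$ half-integer},\\
 Spin(2N)&\text{(b) $j$ integer, $N$ even},\\
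 Spin(2N+1)&\text{(c) $j$ integer, $N$ odd},
 \end{cases}
\end{equation}
with $E$ as its defining or vector representation. In case (c), which is
the case of odd $Nn_f$, we enlarge $E$ by one color singlet $\chi$, on
which $\Omega=1$ and $G=-1$. By (\ref{det}), $G$ then lies in the image of
$\K_0$ in all three cases, and we use the same symbol for a lift to $\K_0$.
The mass term (\ref{O}) is invariant and involves every new fermion. There
are consequently no gauge anomalies, local or global. It remains to break
the gauge group while keeping both $SU(N)$ and $G$.

Take Hermitian generators with $\Tr_E(T^aT^b)=2\delta^{ab}$, and write
$A\cdot B=A^aB^a$ for $A=A^aT^a$, $B=B^aT^a$. The Cartan generators are
$\diag(x,-x)$ with $x\in\mathbb R^N$, followed by a zero in case (c). They
have $|A|^2=x\cdot x$. Conjugation by $G$ sends $x\to-x$. Quark number $Q$
corresponds to $x=(1,\dots,1)$, and its centralizer acts on $E$ as
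$\diag(u,u^*)$ with $u\in U(N)$.

Let $R$ be the irreducible representation with highest weight
$\omega=c\,(1,\dots,1)$. In case (a) we take $c=1$, so that $R$ consists of
traceless $N$-forms. In cases (b) and (c) we take $c=1/2$, so that $R$ is a
spinor. Because $G$ reverses weights, $-\omega$ is a Weyl image of
$\omega$. The unit vectors $|\pm\rangle$ of weight $\pm\omega$ are $SU(N)$
singlets, on which $U(N)$ or its double cover acts by $(\det u)^{\pm c}$.
Call their span $P$.

For any Hermitian generator $A$, the operator on $R$
\begin{equation}\label{M}
 M(A)=|\omega|^2|A|^2-A^2
\end{equation}
is nonnegative. Indeed, after conjugating $A$ into the Cartan subalgebra,
its eigenvalues are $\mu\cdot x$ for the weights $\mu$, and
$|\mu\cdot x|\le|\mu||x|\le|\omega||x|$. Only Weyl images of $\omega$ have
length $|\omega|$, and each occurs once. So for $A\ne0$, $M(A)$ has a kernel
only if $A$ is conjugate to a positive multiple of $Q$. The kernel of
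$M(Q)$ is $P$.

The full gauge group is $\K=\K_0\times U(1)\times U(1)$, with all fermions
neutral under the abelian factors. We add a complex adjoint scalar
$\Sigma=A+iB$ of charges $(1,0)$ and a complex scalar $\Phi\in R$ of charges
$(0,1)$. With $|\Sigma|^2=|A|^2+|B|^2$ and all $\lambda_i>0$, the potential
is
\begin{align}\label{V}
 V={}&\lambda_1(|\Sigma|^2-v^2)^2+\lambda_2(\Phi^\dagger\Phi-w^2)^2
 \nonumber\\
 &+\lambda_3\big[|A|^2|B|^2-(A\cdot B)^2\big]\nonumber\\
 &+\lambda_4\Phi^\dagger[M(A)+M(B)]\Phi
 +\lambda_5\sum_a(\Phi^\dagger T^a\Phi)^2 ,
\end{align}
where $w\sim v$. It is quartic and gauge invariant, the first $U(1)$
rotating $(A,B)$ as a real doublet. Every term is nonnegative.

We now solve $V=0$. The $\lambda_3$ term makes $A$ and $B$ parallel, so a
$U(1)$ rotation sets $B=0$. The first two terms give $|A|=v$ and
$\Phi\ne0$. The $\lambda_4$ term then requires $M(A)\Phi=0$. After a $\K_0$
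rotation we therefore have $A\propto Q$ and $\Phi=a|+\rangle+b|-\rangle$.

No generator connects $|+\rangle$ with $|-\rangle$, because $2\omega$ has
$N\ge3$ nonzero entries while a root has at most two. The last term thus
equals $\lambda_5|\omega|^2(|a|^2-|b|^2)^2$, and forces $|a|=|b|$. The two
phases are removed by $e^{i\beta Q}$ and the second $U(1)$. The global
minima form the single gauge orbit of
\begin{equation}\label{vac}
 \Sigma_0=\frac{v}{\sqrt N}\,Q,\qquad
 \Phi_0=\frac{w}{\sqrt2}\big(|+\rangle+|-\rangle\big).
\end{equation}

An element $(k,e^{i\alpha},e^{i\gamma})$ fixes $\Sigma_0$ only if
$kQk^{-1}=\pm Q$ and $e^{i\alpha}=\pm1$. For the upper sign, $k$ acts as
$u\in U(N)$. It also fixes $\Phi_0$ exactly when
$e^{i\gamma}(\det u)^{c}=e^{i\gamma}(\det u)^{-c}=1$, which requires
$(\det u)^{2c}=1$. The identity component of $\HH$ is therefore $SU(N)$.

For the lower sign, note that $G$ interchanges $|+\rangle$ and $|-\rangle$
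up to two phases. These are cancelled by suitable $\beta$ and $\gamma$, so
\begin{equation}\label{unbroken}
 (e^{i\beta Q}G,\,-1,\,e^{i\gamma})\in\HH .
\end{equation}
Since $e^{i\beta Q}G=e^{i\beta Q/2}Ge^{-i\beta Q/2}$, a rephasing of the
quarks turns this element into $G$ itself. The action of $\HH$ on the
quarks is generated by $SU(N)$ and $G$, together in case (a) with the
matrices having $\det u=-1$.

\head{Spectrum.}
All scalars that are not eaten are massive. Each term of (\ref{V}) is
minimized at (\ref{vac}), so a massless fluctuation must be a null vector of
the Hessian of each term separately. Adding an infinitesimal gauge
transformation, we may take $[\delta A,Q]=0$ and $\delta B\cdot Q=0$. The
$\lambda_3$ term is then $\lambda_3v^2|\delta B|^2$ at second order, so
$\delta B=0$. The $\lambda_1$ term gives $\delta A\cdot Q=0$. Hence
$\delta A$ is an $SU(N)$ generator and annihilates $P$. It follows that
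$M(\Sigma_0+\delta A)\Phi_0=|\omega|^2|\delta A|^2\Phi_0$, and the
$\lambda_4$ term at second order is
\begin{equation}
 \lambda_4\big[|\omega|^2w^2|\delta A|^2
 +\delta\Phi^\dagger M(\Sigma_0)\,\delta\Phi\big].
\end{equation}
This vanishes only for $\delta A=0$ and $\delta\Phi\in P$. The $\lambda_2$
and $\lambda_5$ terms fix $|a|$ and $|b|$. Only the two phases remain, and
they are gauge directions.

The breaking pattern therefore does not depend on the special form of
(\ref{V}). Add any small gauge-invariant perturbation, such as the other
renormalizable couplings, radiative corrections, or higher-dimension
operators. Consider a small ball about (\ref{vac}) in the directions
orthogonal to the gauge orbit. The group $\HH$ maps this ball to itself.
The perturbed potential is strictly convex there and has a unique interior
minimum, which must then be fixed by $\HH$. By the slice
theorem~\cite{Bredon}, the orbits through the ball fill a neighborhood of
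the vacuum orbit, and every point of the ball has its stabilizer inside
$\HH$. The perturbed vacuum thus has exactly the same unbroken group.

In cases (a) and (b) the abelian charges forbid all new Yukawa couplings.
The fermions are just the hidden quarks, and their mass $m$ is protected by
chiral symmetry. Below $v$ we recover the model of Ref.~\cite{BH}.

In case (c) we must make $\chi$ heavy. Introduce a real scalar $X$, a
symmetric two-index tensor of $SO(2N+1)$ including its trace, and add
\begin{equation}\label{X}
 \delta V=\lambda_6\Tr_E\big(\mu_XX+A^2+B^2-|\Sigma|^2/N\big)^2 .
\end{equation}
This term only determines $X$ as a function of $\Sigma$. It changes neither
$\HH$ nor the absence of massless scalars. In the vacuum,
$\mu_XX=(v^2/N)(1-Q^2)$, and $1-Q^2$ is the projector on $\chi$. The Yukawa
coupling $\frac y2\Psi^T(\Omega X\otimes S)\Psi$ adds $yv^2/(N\mu_X)$ to the
Majorana mass $M_\chi$ and nothing to the quark mass. For generic scalar
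couplings the quark mass is shifted as well, and keeping it small is a
tuning of order $m/M_\chi$. This does not affect $G$. Stability of the pion
requires only that $\chi$ be heavier than the pion. This completes (ii) for
$SU(N)$.

\head{Pion description.}
Below $\Lambda_h$ the pions are described by $U\in SU(n_f)$, on which $G$
acts as $U\to SU^TS^T$. They form one multiplet for each isospin
$J=1,\dots,2j$. The highest component of a multiplet is along $(J^+)^J$, so
(\ref{S}) gives it the parity $(-1)^J$, as found in Ref.~\cite{BH}.

We must check that confinement does not break $G$. Since no axion is
present, we allow any effective vacuum angle $\theta$. The leading potential
is
\begin{equation}\label{VU}
 V_U=-\sigma\,{\rm Re}\,\Tr\big(e^{i\theta/n_f}U\big)
 +\kappa\sum_a\big\|[J^a,U]\big\|^2 ,
\end{equation}
with $\sigma\ge0$ proportional to $|m|$, and with $\kappa>0$ generated by
$W$ exchange~\cite{BH,Witten}. By Schur's lemma the second term vanishes
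only for $U$ in the center of $SU(n_f)$.

The first term is also minimized in the center, by a standard argument.
Let $\phi_i$ be the eigenphases of $e^{i\theta/n_f}U$. At a stationary
point all $\sin\phi_i$ are equal. Unless $U$ is central, two of the
$\cos\phi_i$ then cancel, so $\sum_i\cos\phi_i\le n_f-2$. Some central
element gives at least $n_f\cos(\pi/n_f)\ge n_f-2$.

Every global minimum of (\ref{VU}) is therefore central, and hence
$G$-invariant. Expanding about it gives
\begin{equation}
 m_J^2=m_0^2+\Delta^2J(J+1),\qquad m_0^2\ge0,\quad\Delta^2>0 .
\end{equation}
The minima are nondegenerate, so the convexity argument above shows that
small corrections leave them $G$-invariant. The triplet is the lightest
multiplet. For pions much heavier than the $W$, electroweak breaking places
its neutral member $\Pi^0$ about $166$~MeV below the charged
ones~\cite{CFS}.

Thus $\Pi^0$ is the lightest hidden particle, and could decay only to SM
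particles. It is odd under the unbroken gauge transformation
(\ref{unbroken}), while all SM particles are even. Every gauge-invariant
operator respects this transformation, whatever its dimension, its
coefficient or the number of scalar fields in it. So $\Pi^0$ cannot decay,
which is (iii). In particular, no insertions of $\Sigma_0$ and $\Phi_0$ can
generate ${\cal O}_5$ or ${\cal O}_6$. Unlike a global charge, a discrete
gauge charge is also expected to be conserved by quantum gravity~\cite{KW}.

\head{A single Higgs multiplet.}
For $N=4$ and integer $j$ there is a simpler completion. Take
$\K=Spin(7)$, with $\Psi$ in the spinor $\bm8$ and one real scalar in the
symmetric traceless $\bm{27}$. Breaking by such a tensor is
familiar~\cite{Li,Alice}. Shift the scalar by a multiple of the identity to
obtain a symmetric matrix $Y$ with $\Tr\,Y=v$, and take
\begin{equation}
 V=\lambda\Tr(Y^2-vY)^2 .
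\end{equation}
The minima are $Y=v\,nn^T$ with $n$ a unit vector. The linearized condition
$Y\delta Y+\delta Y\,Y=v\,\delta Y$ allows only the components of $\delta Y$
that mix $n$ with its orthogonal complement. These are gauge directions, so
this vacuum too persists under perturbations.

The unbroken group fixes $n$ up to sign. Its identity component is
$Spin(6)=SU(4)$, under which $\bm8=\bm4\oplus\overline{\bm4}$, the two
eigenspaces of $n\cdot\Gamma$ with $\Gamma_i$ the Dirac matrices of
$Spin(7)$. Elements that reverse $n$ interchange these eigenspaces. The
$\bm8$ has a symmetric invariant form, so for integer $j$ they also preserve
${\cal O}$. By (\ref{h}) they act on the pions as $G$. There is no Yukawa
coupling, since spinor bilinears contain only antisymmetric tensors.

The same potential breaks $Spin(11)$ to a two-component group containing
$Spin(10)$. Here the spinor $\bm{32}=\bm{16}\oplus\overline{\bm{16}}$ has
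an antisymmetric invariant form, and the pion is protected for half-integer
$j$.

\head{Other hidden sectors.}
To prove (ii) for general $\HH_0\subset SU(N)$, let $\K$ be the image of
(\ref{cases}) on $E$. Let $\HH$ be its closed subgroup generated by $\HH_0$
and $G$. We need a renormalizable potential that leaves exactly $\HH$
unbroken.

A theorem of Mostow and Palais states that every closed subgroup of a
compact Lie group is the stabilizer of a vector $z_0$ in some
finite-dimensional orthogonal representation $W$~\cite{MP}. In case (c) we
append to $z_0$ the projector on $\chi$, which $\HH$ fixes, to play the role
of $X$. Invariant polynomials separate the orbits of a compact group, so the
orbit of $z_0$ is a real algebraic set. Choose $D$ such that its ideal is
generated in degree at most $D$. The polynomials of degree at most $D$ that
vanish on the orbit form a representation of $\K$. Let $p_i$ be a basis,
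orthonormal for an invariant inner product.

At the points of an algebraic set where the differentials $dp_i$ have
maximal rank, the set is a manifold whose codimension is that
rank~\cite{Milnor}. By homogeneity the rank is constant on the orbit. The
conditions $dp_i=0$ therefore define precisely its tangent space.

Introduce scalars $z_k\in W^{\otimes k}$ for $k=1,\dots,D$. Let $\ell_i$ be
the affine function obtained from $p_i(z)$ by replacing each $z^{\otimes k}$
with the symmetric part of $z_k$. In units $v=1$,
\begin{equation}
 V=\sum_{k=2}^D|z_k-z_{k-1}\otimes z_1|^2+\sum_i\ell_i^2
\end{equation}
is invariant and of degree at most four. It vanishes exactly on the orbit of
$z_k=z_0^{\otimes k}$, whose stabilizer is $\HH$. Null vectors of its
Hessian solve the linearized constraints, and so are gauge directions. The
arguments of the sections on the spectrum and the pions now apply as before.
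This construction proves existence but is not economical.

The flavor representation entered the completions only through an invariant
form $S$ with $S^T=\eta S$. They therefore apply to any SM representation
with such a form, using case (a) for $\eta=-1$ and cases (b) or (c) for
$\eta=+1$. The $(\bm8,\bm2)$ of $SU(3)_c\times SU(2)_W$ considered in
Ref.~\cite{BH} has $\eta=-1$ and needs no new fermions. The same holds for
any $F\oplus\overline F$, even with hypercharge, since it admits an
antisymmetric form. For a nontrivial irreducible representation with
$\eta=+1$ and odd $N$, new fermions are unavoidable. The anomaly argument is
unchanged, with $SU(3)_c$ replacing $SU(2)_W$ if necessary.

\head{Discussion.}
Why require a connected group? One could take the disconnected group
generated by $\HH_0$ and $G$ as the gauge group from the start. The
invariant mass term shows that this is free of anomalies even for odd
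$Nn_f$, but it amounts to postulating the parity. In a completion the parity
follows from the continuous gauge symmetry and the choice of vacuum. The
condition on $Nn_f$ is the price of such an explanation.

How far in energy can the explicit models be used? With
$dg/d\ln\mu=-b_0g^3/16\pi^2$ and the standard normalization of each group,
the one-loop coefficient for $\K_0$ is
\begin{equation}
 3b_0=\begin{cases}
 10(N+1)-T_R-n_f&\text{(a)},\\
 20(N-1)-2^{N-4}-2n_f&\text{(b)},\\
 19N-\frac{23}2-2^{N-3}-2n_f&\text{(c)},
 \end{cases}
\end{equation}
where $2T_R=\binom{2N-2}{N-1}-\binom{2N-2}{N-3}$. For $n_f\le4N$, the
$\K_0$ coupling is asymptotically free when $N\le5$ in case (a), and when
$N\le10$ in cases (b) and (c). The $Spin(7)$ model has $6b_0=101-4n_f$. For
large $N$ the index of $R$ grows exponentially, and the completion can have
a cutoff not far above $v$. The abelian and quartic couplings need not be
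asymptotically free, and large $j$ gives $SU(2)_W$ a Landau pole, as in the
original model~\cite{ARSV}. A low cutoff no longer threatens the pion,
however, since its stability does not rely on a ratio of scales.

What becomes of hidden baryons? In case (a) the elements with $\det u=-1$
act as baryon parity, so the lightest baryon is also absolutely stable. For
odd $N$ it is fractionally charged, a difficulty already noted in
Ref.~\cite{BH}. In the orthogonal models no gauge symmetry protects the
baryons. For $Spin(7)$, exchange of the massive vectors generates a
four-quark operator with the $SU(4)$ epsilon tensor, suppressed by $1/v^2$,
which changes baryon number by one unit.

What are the observable consequences? For $v\gg\Lambda_h$ the pion masses
and interactions are those of Ref.~\cite{BH} up to small corrections.
Existing calculations of their annihilation and collider
signals~\cite{Abe,Asadi} carry over, as do the corresponding constraints. We
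have not recomputed the relic density. The breaking at $v$ gives no
topological monopoles in the $SU(N)$ models, since $SU(N)$ is simply
connected, and no domain walls, since $\K$ is connected. It does admit Alice
strings~\cite{Alice}, around which the pion wavefunction changes sign. Their
tension is of order $v^2$, so dynamics at $\Lambda_h$ cannot condense them
and thereby confine the $G$ charge.

In conclusion, the isotriplet pion of a vector-like confining sector can be
made absolutely stable by ordinary gauge invariance, for every $N\ge3$ and
$j\ge1/2$. No new fermion is needed when $N(2j+1)$ is even, and one Majorana
multiplet is enough when it is odd.

\end{document}
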